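\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\bar k}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Abelian varieties of minimal height]{On Tate--Shafarevich groups of abelian varieties of minimal height in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a numerical criterion for the finiteness of the Tate--Shafarevich group of an abelian variety $A$ over $\mathbb{F}_q(t)$, with $q$ odd. If the twist of $A$ by $t-a$ has height at most $\dim A$ for one point $a$ of good reduction, then the Birch and Swinnerton-Dyer conjecture holds for $A$ in every layer of the Kummer and Artin--Schreier towers over $\mathbb{F}_q(t)$. There is no restriction on the dimension or the rank, and $A$ need not be a Jacobian. We deduce unconditional cases, of unbounded rank, of the refined conjecture of Burns, Kakde and Kim.
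\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $A$ be an abelian variety over a global function field of characteristic $p$.

Kato and Trihan \cite{KT} have shown that the Birch and Swinnerton-Dyer conjecture for $A$ is equivalent to the finiteness of its Tate--Shafarevich group. Burns, Kakde and Kim \cite{BKK} refine the conjecture to take account of the action of a finite Galois group, and prove the refinement for semistable abelian varieties and tame extensions (see also \cite{KTTT}). Their proof assumes the same finiteness.

This assumption is the central open problem in the subject. It holds in analytic rank zero, and for elliptic curves of analytic rank one (see \cite{Qiu}). In arbitrary rank the principal known cases are constant abelian varieties \cite{Milne}, rational and K3 elliptic surfaces \cite{ASD}, certain other surfaces of geometric genus one \cite{HYZ}, and Jacobians of curves whose total space is dominated by a product of curves. The last method was used by Shioda \cite{Shioda} and Ulmer \cite{U07} for equations with four monomials. Berger \cite{Berger} and Pries and Ulmer \cite{PU} applied it to curves with separated variables, in Kummer and Artin--Schreier towers respectively. Outside the constant case, all of these results start from a surface of a special shape.

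In this article we give a criterion that refers only to the height of the abelian variety. Let $k$ be a finite field of odd characteristic. For $A$ over $k(t)$ write $A_a$ for its quadratic twist by $t-a$. If $A$ has good reduction at $a$, then the height of $A_a$ is at least $\dim A$. We show that if equality holds for one such $a$, then the Tate--Shafarevich group of $A$ is finite over every field $k(u)$ with $t=u^d$ and $p\nmid d$, or with $t=P(u)$ for a separable additive polynomial $P$. The following are three consequences of the main result.

\begin{itemize}
\item The Birch and Swinnerton-Dyer conjecture holds for every abelian variety over $k(t)$ whose height equals its dimension and which has a place at which inertia acts as $-1$.
\item If an elliptic curve over $k(t)$ defines a rational surface over $k(\sqrt t)$, then the conjecture holds for it over every $k(t^{1/d})$.
\item For a general quartic polynomial $Q$, the conjecture and its equivariant refinement hold for the Jacobians of the curves $Q(x,y)=u^{4n}$ with $p\nmid n$. These Jacobians have unbounded rank.
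\end{itemize}

This falls well short of finiteness in general, and so does not remove the hypothesis from the main theorem of \cite{BKK}. The condition on the height is restrictive. For example, we prove nothing about the Kummer tower of a general rational elliptic surface.

The proof has three steps. We first use the theorem of Kato and Trihan in rank zero to show that the normalised inverse zeros of the $L$-series of the twists $A_a$ are roots of unity. We deduce that the cohomology of these twists has finite monodromy as $a$ varies. We then use Zarhin's theorem to show that the non-isotrivial simple factors of $A$ occur in Jacobians of curves $z^2=t-\varphi(x)$. The constructions of Berger and of Pries and Ulmer apply to these curves. What is new is thus a means of recognising, from the height or the $L$-series alone, that $A$ is accessible to those constructions.

Several of the ideas have antecedents. The sheaf formed by the cohomology of the twists is a middle convolution in the sense of Katz \cite{Katz}, and our third step is a form of his inversion theorem. Ulmer used middle convolution to study quadratic twists in \cite{U07}. Theorem \ref{slopes} is close to the formula for the $\mu$-invariant in \cite{LLSTT}, and is proved by a similar device. The examples in Corollary \ref{pencils} are reminiscent of Kanev's Prym--Tyurin varieties \cite{Kanev} and van Geemen's half twists \cite{vG}.

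In \S\ref{zeros} we bound the zeros of Hasse--Weil $L$-series in terms of the height. We state the main results in \S\ref{statements} and collect preliminary results in \S\ref{prelim}. The monodromy argument is given in \S\ref{mono}, and the proofs are completed in \S\ref{proofs}.

\subsection{}
We use the following notation. The field $k$ is finite of odd characteristic $p$ and order $q$, with algebraic closure $\kb$, and $k'$ always denotes a finite extension of $k$. We set $K:=k(t)$, fix a separable closure $K^s$ and set $\Gamma:=\Gal(K^s/\kb(t))$. We fix a prime $\ell\ne p$ and write $\Fr$ for the geometric Frobenius.

For an abelian variety $B$ we write $B^\vee$ for its dual and $V_\ell(B)$ for its rational Tate module. If $B$ is defined over $k'(t)$ and has N\'eron model $\mathcal{B}$ over $\PP^1$, its \emph{height} is
\[ h(B):=-\deg \Lie(\mathcal{B}). \]
This is unchanged by extension of the constant field. For an elliptic curve it is one twelfth of the degree of the minimal discriminant.

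\section{Zeros of Hasse--Weil $L$-series}\label{zeros}

Let $B$ be an abelian variety over a global function field $F$. We recall from \cite{Schneider, KT} that the rank of $B(F)$ is at most ${\rm ord}_{s=1}L(B,s)$, and that the following are equivalent: equality holds; some primary component of $\sha(B/F)$ is finite; $\sha(B/F)$ is finite. When they hold, so does the Birch and Swinnerton-Dyer formula. In particular, if $F=K$ and $L(B,1)\ne0$, then
\begin{equation}\label{bsd0}
L(B,1)=\frac{\#\sha(B/K)\cdot\prod_v c_v}{\#B(K)\cdot\#B^\vee(K)}\cdot q^{\dim B-h(B)}.
\end{equation}
Here the $c_v$ are the Tamagawa numbers, and the exponent is the Euler characteristic of $\Lie(\mathcal{B})$.

Now let $B$ be defined over $K$ with $V_\ell(B)^\Gamma=0$. Set
\[ H(B):=H^1(\PP^1_{\kb},j_*V_\ell(B)), \]
where $j$ is the inclusion of the locus of good reduction, and let $\beta_1,\dots,\beta_r$ be the eigenvalues of $\Fr$ on $H(B)$. By Grothendieck and Deligne \cite{Deligne} one has
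\[ L(B,s)=\prod_i(1-\beta_iq^{1-s}). \]
This is a polynomial in $q^{-s}$ with integer coefficients, and every complex conjugate of $\beta_i$ has absolute value one. We say that $L(B,s)$ is \emph{cyclotomic} if every $\beta_i$ is a root of unity. This property is insensitive to finite extension of $k$, and passes to isogeny factors.

\begin{theorem}\label{slopes}
Assume that $V_\ell(B)^\Gamma=0$. For every $p$-adic valuation $w$ of $\overline{\QQ}$ with $w(q)=1$ one has
\[ \sum_i\max\{0,-w(\beta_i)\}\le h(B)-\dim B. \]
In particular $h(B)\ge\dim B$, and if equality holds then $L(B,s)$ is cyclotomic.
\end{theorem}

\begin{proof}
For a prime $n\neq p$ let $k_n$ be the extension of $k$ of degree $n$, and let $B_n$ be the kernel of the trace map ${\rm Res}_{k_n(t)/K}B\to B$. Over $k_n(t)$ it is isomorphic to $B^{n-1}$, and so
\[ \dim B_n-h(B_n)=(n-1)(\dim B-h(B)). \]
One also has
\[ L(B_n,1)=\prod_i(1+\beta_i+\dots+\beta_i^{n-1}). \]

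The $i$-th factor has valuation $(n-1)w(\beta_i)$ if $w(\beta_i)<0$, and is a unit if $w(\beta_i)>0$. If $w(\beta_i)=0$, it is a unit unless the residue class of $\beta_i$ has order exactly $n$. For all large $n$ we therefore have $L(B_n,1)\ne0$ and
\begin{equation}\label{val}
w(L(B_n,1))=-(n-1)\sum_i\max\{0,-w(\beta_i)\}.
\end{equation}

The hypothesis implies that $B$ and $B^\vee$ have trivial $\kb(t)/\kb$-trace. By the Lang--N\'eron theorem the groups $B(\kb(t))$ and $B^\vee(\kb(t))$ are finitely generated. They contain $B_n(K)$ and $(B^\vee)_n(K)$ respectively, and there is an isogeny $(B^\vee)_n\to (B_n)^\vee$ whose kernel is killed by $n$. Hence the orders of the $p$-primary parts of the finite groups $B_n(K)$ and $(B_n)^\vee(K)$ are bounded independently of $n$.

Applying (\ref{bsd0}) to $B_n$ now gives
\[ w(L(B_n,1))\ge(n-1)(\dim B-h(B))-O(1). \]
We compare this with (\ref{val}), divide by $n-1$ and let $n$ grow. This proves the stated inequality.

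If $h(B)=\dim B$, then each $\beta_i$ is integral at all places above $p$. As $q\beta_i$ is an algebraic integer, so is $\beta_i$. By Kronecker's theorem it is a root of unity.
\end{proof}

\section{Statements of the main results}\label{statements}

\subsection{The main theorem}
Let $A$ be an abelian variety over $K$, and let $\Sigma\subset\kb$ be the set of finite points at which it has bad reduction. For $a\in\kb$ we write $A_a$ for the quadratic twist of $A$ by $t-a$, defined over $k(a)(t)$. If $a\notin\Sigma$, then inertia at $a$ acts on $V_\ell(A_a)$ through $-1$, so that $V_\ell(A_a)^\Gamma=0$.

We call a finite extension of $K$ \emph{admissible} if it is contained in a field $k'(u)$ for which one of the following holds:
\begin{itemize}
\item $t=c+u^d$, with $c\in k'$ and $d$ prime to $p$;
\item $t=P(u)$, with $P$ a separable additive polynomial over $k'$.
\end{itemize}

Let $C$ be a smooth, projective, geometrically connected curve over $k'$, and let $\varphi:C\to\PP^1$ be a finite separable morphism. We write $Z_\varphi$ for the double cover of $C_{k'(t)}$ defined by
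\[ z^2=t-\varphi(x). \]
Over $K^s$ the function $t-\varphi$ has simple zeros at rational points. Hence $Z_\varphi$ is smooth and geometrically connected. We write $J_\varphi$ for its Jacobian.

\begin{theorem}\label{main}
Consider the following conditions on $A$.
\begin{itemize}
\item[(a)] One has $h(A_a)\le\dim A$ for some $a\in\kb\setminus\Sigma$.
\item[(b)] The series $L(A_a,s)$ is cyclotomic for all but finitely many $a\in\kb$.
\item[(c)] Over $\kb(t)$, each simple factor of $A$ is isogenous to a factor of some $J_\varphi$, to a constant abelian variety, or to the twist of a constant abelian variety by $t-c$ for some $c\in\kb$.
\end{itemize}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} is equivalent to {\rm(c)}.

If any of these conditions holds, then for every admissible extension $L$ of $K$ the group $\sha(A/L)$ is finite, and the Birch and Swinnerton-Dyer conjecture holds for $A$ over $L$.
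\end{theorem}

\subsection{Explicit consequences}
The first consequence concerns a single abelian variety.

\begin{corollary}\label{minimal}
Let $B$ be an abelian variety over $K$ with $h(B)\le\dim B$. Assume that at some place the image of inertia in ${\rm Aut}(V_\ell(B))$ is $\{\pm1\}$. Then $\sha(B/k'(t))$ is finite for every $k'$. The rank of $B(\kb(t))$ is $\deg\mathfrak{n}-4\dim B$, where $\mathfrak{n}$ is the conductor of $B$.
\end{corollary}

\begin{corollary}\label{elliptic}
Let $E$ be an elliptic curve over $K$.
\begin{itemize}
\item[(i)] If $E$ has height at most one over $k(\sqrt t)$, then $\sha(E/k'(t^{1/d}))$ is finite for every $k'$ and every $d$ prime to $p$.
\item[(ii)] If $E$ is given by $y^2=x^3+b_1x^2+b_2x+b_3$ with $b_i\in k[t]$ of degree at most $i$, then $\sha(E/L)$ is finite for every admissible $L$.
\end{itemize}
\end{corollary}

In the next result $Y$ is a surface over $k$ and $f$ is a non-constant rational function on $Y$. We assume that the curve $f=t$ has a smooth, projective, geometrically connected model over $K$, and write $A$ for its Jacobian.

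\begin{corollary}\label{pencils}
Assume that for all but finitely many $a\in\kb$ the surface $z^2=f-a$ has a smooth projective model over $\kb$ whose Picard number equals its second Betti number. Then $A$ satisfies condition {\rm(b)}. Moreover, the Tate conjecture holds for the smooth projective models of the surfaces $f=u^d$ and $f=P(u)$, with $d$ and $P$ as above.

The assumption holds for $f=Q(x,y)/R(x,y)^2$ in each of the following cases.
\begin{itemize}
\item[(i)] The polynomials $Q$ and $R$ have degrees at most $4$ and $2$.
\item[(ii)] With $x$ and $y$ of weights $1$ and $2$, the polynomials $Q$ and $R$ have weighted degrees at most $6$ and $3$, and $y^3$ occurs in $Q$.
\end{itemize}
\end{corollary}

\subsection{The refined conjecture}
Let $L/F$ be a finite Galois extension of global function fields with group $G$. The conjecture of \cite[\S4.2]{BKK} has three parts. They assert that the analytic and algebraic ranks agree for each irreducible character of $G$, that $\sha(A/L)$ is finite, and that a leading term formula holds in $K_0(\mathbb{Z}[G],\mathbb{R}[G])$.

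By \cite[\S4.3]{BKK}, finiteness of $\sha(A/L)$ implies the first part, and implies the third modulo a finite subgroup $\mathcal{T}_{A,L/F}$. This subgroup vanishes if $A$ is semistable over $F$ and $L/F$ is tamely ramified. The next result is therefore immediate from Theorem \ref{main}.

\begin{corollary}\label{refined}
Let $A$ satisfy one of the conditions of Theorem \ref{main}. Let $L$ be admissible and Galois over a subfield $F$ containing $K$. Then the refined conjecture for $A$ and $L/F$ holds modulo $\mathcal{T}_{A,L/F}$. It holds in full if $A$ is semistable over $F$ and $L/F$ is tamely ramified.
\end{corollary}

This applies to abelian varieties of arbitrarily large rank.

\begin{corollary}\label{quartic}
Let $Q\in k[x,y]$ have degree four and squarefree leading form. Assume that $Q$ has nine non-degenerate critical points over $\kb$, with distinct non-zero critical values. Let $A$ be the Jacobian of $Q(x,y)=t$, and set $F:=k(t^{1/4})$.
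\begin{itemize}
\item[(i)] The refined conjecture holds for $A$ and every Galois extension $L/F$ that is contained in some $k'(t^{1/d})$ with $p\nmid d$.
\item[(ii)] For $d=q^n+1$ the rank of $A(k(t^{1/d}))$ is at least $d/2n-O(1)$.
\end{itemize}
\end{corollary}

\section{Preliminary results}\label{prelim}

\subsection{Finiteness}
The following facts are standard.

\begin{lemma}\label{standard}
Let $B$ be an abelian variety over a global function field $F$. The group $\sha(B/F)$ is finite in each of the following cases.
\begin{itemize}
\item[(i)] The group $\sha(B/F')$ is finite for some finite separable extension $F'/F$.
\item[(ii)] $B$ is an isogeny factor of an abelian variety $B'$ with $\sha(B'/F)$ finite.
\item[(iii)] $B$ becomes constant over a finite separable extension.
\end{itemize}
\end{lemma}

\begin{proof}
In the first two cases, for all large primes $n$ the $n$-primary part of $\sha(B/F)$ embeds in that of $\sha(B/F')$ or $\sha(B'/F)$. The criterion recalled in \S\ref{zeros} then applies. The third case follows from the first and \cite{Milne}.
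\end{proof}

We also use three facts about a smooth projective surface $S$ over a finite field, fibred over $\PP^1$ with smooth and geometrically connected generic fibre. Write $J$ for the Jacobian of that fibre. For these facts see \cite{Tate, UCRM}.
\begin{itemize}
\item[(S1)] The Tate conjecture for $S$ is equivalent to the finiteness of $\sha(J)$.
\item[(S2)] The Tate conjecture holds if there is a dominant rational map from a product of two curves to $S$.
\item[(S3)] The Frobenius module $H^1(\PP^1_{\kb},j_*V_\ell(J))$ is a subquotient of $H^2(S_{\kb},\QQ_\ell(1))$.
\end{itemize}

\subsection{Heights of twists}

\begin{lemma}\label{heights}
The height $h(A_a)$ is independent of $a\in\kb\setminus\Sigma$.
\end{lemma}

\begin{proof}
We work over $\kb$. Multiplication by $\sqrt{t-a}$ identifies the $\kb(t)$-space $\Lie(A)$ with $\Lie(A_a)$. We compare the lattices given by the N\'eron models under this identification.

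At a finite place other than $a$, the element $\sqrt{t-a}$ is a unit of the completed local ring. The two lattices therefore agree.

Let $\mathcal{O}$ be the completed local ring at $a$, set $\mathcal{O}':=\mathcal{O}[\sqrt{t-a}]$, and let $\mathcal{A}$ be the abelian scheme over $\mathcal{O}$ that extends $A$. As $\mathcal{O}'/\mathcal{O}$ is tame, the N\'eron model of $A_a$ is the fixed locus of the twisted Galois action on the Weil restriction of $\mathcal{A}_{\mathcal{O}'}$ \cite[Th.~4.2]{Edixhoven}. Its Lie algebra is thus $\sqrt{t-a}\cdot\Lie(\mathcal{A})$, and the lattices again agree.

At infinity, $\sqrt{t-a}/\sqrt t$ is a unit of the completed local ring, so the lattice there does not depend on $a$.

The Lie algebras of the N\'eron models of the $A_a$ are therefore isomorphic vector bundles on $\PP^1$.
\end{proof}

\subsection{The Jacobians $J_\varphi$}
The first claim below is the construction of \cite{Berger} and \cite{PU}.

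\begin{proposition}\label{berger}
Let $\varphi:C\to\PP^1$ be finite and separable, and defined over $k'$.
\begin{itemize}
\item[(i)] The group $\sha(J_\varphi/L)$ is finite for every admissible $L$ containing $k'$.
\item[(ii)] $J_\varphi$ satisfies condition {\rm(b)} of Theorem \ref{main}.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{standard}(i) we may enlarge $L$ and $k'$. By (S1) and (S2) it is then enough to dominate the total space of $Z_\varphi$ over $L=k'(u)$ by a product of curves.

Suppose first that $t=c+u^d$. We may assume that $d$ is even and, replacing $\varphi$ by $\varphi-c$, that $c=0$. The surface is $z^2=u^d-\varphi(x)$. Let $C_1$ be a component of the cover $v_1^d=\varphi(x)$ of $C$, and let $C_2$ be the curve $y^2=1-v_2^d$. The formulas
\[ u=v_1/v_2,\qquad z=y\,u^{d/2} \]
give $z^2=u^d-v_1^d=u^d-\varphi(x)$. They define a rational map from $C_1\times C_2$ to the surface, which is dominant because $x$ and $u$ are algebraically independent.

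If $t=P(u)$, the surface is $P(u)=\varphi(x)+z^2$. We take components of the curves $P(v_1)=\varphi(x)$ and $P(v_2)=z^2$, and set $u=v_1+v_2$. This proves (i).

For (ii), let $a$ be a point of good reduction and set $t=a+u^2$. The total space of $Z_\varphi$ over the $u$-line is
\[ (z-u)(z+u)=a-\varphi(x), \]
which is birational to $C\times\PP^1$. The second cohomology of a smooth projective model is spanned by divisor classes. Hence the eigenvalues of $\Fr$ on $H^2(1)$ are roots of unity. The cohomology of $V_\ell(J_\varphi)$ on the $u$-line has $H((J_\varphi)_a)$ as a direct summand, so the claim follows from (S3).
\end{proof}

\section{The monodromy of quadratic twists}\label{mono}

In this section we assume that $A$ is simple over $\kb(t)$ and satisfies condition (b). We set $V:=V_\ell(A)$. This is a lisse sheaf on $U:=\mathbb{A}^1\setminus\Sigma$, pure of weight $-1$.

\subsection{Finiteness of the monodromy}
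Set $T:=\{(a,t)\in U\times U: a\ne t\}$, with projections $\pi_1$ and $\pi_2$. Let $\cL$ be the rank one sheaf on $T$ attached to the double cover $z^2=t-a$, and set
\[ \cF:=\pi_2^*V\otimes\cL,\qquad \cG:={\rm im}\bigl(R^1\pi_{1!}\cF\to R^1\pi_{1*}\cF\bigr). \]
By Deligne's generic base change theorem \cite{SGA}, there is a dense open subset $W$ of $U$ over which these direct images, and $\cG$, are lisse and commute with base change. The stalk of $\cG$ at $a\in W(\kb)$ is then $H(A_a)$. We shrink $W$ so that $L(A_a,s)$ is cyclotomic for every such $a$.

\begin{lemma}\label{finite}
The sheaf $\cG|_W$ has finite geometric monodromy.
\end{lemma}

\begin{proof}
Let $r$ be its rank. At each closed point the eigenvalues of Frobenius are roots of unity of degree at most $r$ over $\QQ$. Their orders therefore divide a fixed integer $M$. By Chebotarev's theorem, every element $g$ of the arithmetic monodromy group satisfies
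\begin{equation}\label{unip} (g^M-1)^r=0. \end{equation}

The sheaf is pure of weight zero, and so is geometrically semisimple by \cite[Th.~3.4.1(iii)]{Deligne}. The Zariski closure of its geometric monodromy group is thus reductive. This closure also satisfies (\ref{unip}), so it contains no non-trivial torus. It is therefore finite.
\end{proof}

\subsection{The case $\cG|_W\ne0$}

\begin{proposition}\label{nonzero}
If $\cG|_W\ne0$, then $A$ is an isogeny factor of some $J_\varphi$ over $\kb(t)$.
\end{proposition}

\begin{proof}
By Lemma \ref{finite} there is a connected finite \'etale cover $C^\circ\to W_{\kb}$ on which $\cG$ becomes constant. Let $\varphi:C\to\PP^1$ be its smooth completion. After enlarging $k$ we may assume that the cover is defined over $k$ and that $C^\circ$ has a rational point. The space
\[ N:=H^0(C^\circ_{\kb},\varphi^*\cG) \]
is isomorphic to the stalk at that point. So $N\neq0$, and the eigenvalues of $\Fr$ on $N$ are roots of unity.

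Set $T':=\{(x,t)\in C^\circ\times U:\varphi(x)\ne t\}$, and write $\cF$ also for its pullback to $T'$. We compute $H^1(T'_{\kb},\cF)$ using each of the two projections.

Consider first the projection to $C^\circ$. One has $\pi_{1*}\cF=0$, because inertia at $t=a$ acts by $-1$. The Leray spectral sequence therefore gives
\[ N\subseteq H^0(C^\circ_{\kb},\varphi^*R^1\pi_{1*}\cF)=H^1(T'_{\kb},\cF). \]

Consider next the projection to $U$. Let $U'\subseteq U$ be a dense open subset over which the direct images of $\cL$ are lisse and commute with base change. As $T'$ is smooth, restriction to the preimage of $U'$ is injective on $H^1$.

The geometric generic fibre is $C^\circ_{K^s}\setminus\varphi^{-1}(t)$. Its double cover defined by $\cL$ is a dense open subset $Z^\circ$ of the connected curve $Z:=(Z_\varphi)_{K^s}$. So $\cL$ has no sections on this fibre, and its first cohomology is a direct summand of $H^1(Z^\circ,\QQ_\ell)$. The Leray spectral sequence and the projection formula now give a Frobenius-equivariant injection
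\[ N\hookrightarrow\bigl(V\otimes H^1(Z^\circ,\QQ_\ell)\bigr)^\Gamma. \]

The quotient $H^1(Z^\circ,\QQ_\ell)/H^1(Z,\QQ_\ell)$ is pure of weight two. Its tensor product with $V$, and the $\Gamma$-invariants of that product, are thus pure of weight one. As $N$ has weight zero, its image lies in
\[ \bigl(V\otimes H^1(Z,\QQ_\ell)\bigr)^\Gamma=\Hom_\Gamma(V_\ell(J_\varphi),V_\ell(A)). \]

Some power of $\Fr$ fixes a non-zero vector of $N$. For some $k'$ there is therefore a non-zero map $V_\ell(J_\varphi)\to V_\ell(A)$ that commutes with $\Gal(K^s/k'(t))$. By Zarhin's theorem \cite{Zarhin}, the space of such maps is $\Hom_{k'(t)}(J_\varphi,A)\otimes\QQ_\ell$. Hence there is a non-zero homomorphism $J_\varphi\to A$. It is surjective because $A$ is simple.
\end{proof}

\subsection{The case $\cG|_W=0$}

\begin{proposition}\label{zero}
If $\cG|_W=0$, then over $\kb(t)$ either $A$ or some $A_c$ is isogenous to a constant abelian variety.
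\end{proposition}

\begin{proof}
Set $\Sigma':=\kb\setminus W(\kb)$, and enlarge $k$ so that it contains this finite set. Suppose that $V_\ell(B)^\Gamma\neq0$ for $B=A$, or for $B=A_c$ with some $c\in\Sigma'$. Then $B(\kb(t))$ has infinite torsion, so $B$ has non-zero trace by the Lang--N\'eron theorem. As $B$ is simple, the claim follows. We therefore assume that all of these spaces of invariants vanish, and derive a contradiction.

Let $k'$ have $q'$ elements and let $\chi$ be its quadratic character. For $b\in k'$ let $\tau(b)$ be $\sqrt{q'}$ times the trace of Frobenius on the stalk of $j_*V$ at $b$. This is a real number of absolute value at most $2\dim A$.

For $a\in k'\setminus\Sigma'$ all cohomology groups of $j_*V_\ell(A_a)$ on $\PP^1_{\kb}$ vanish. By the trace formula, the function
\[ \Phi(a):=\gamma+\sum_{b\in k'}\tau(b)\chi(b-a) \]
on $k'$ is supported on $\Sigma'$. Here $\gamma$ is the contribution of the point at infinity. It does not depend on $a$, because $(t-a)/t$ is a square in $k'((1/t))$.

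The sum $\sum_{a\in k'}\chi(b-a)\chi(e-a)$ equals $q'-1$ if $b=e$, and $-1$ otherwise. For every $e\in k'$ we thus have
\[ \sum_{c\in\Sigma'}\Phi(c)\chi(e-c)=q'\tau(e)-\sum_{b\in k'}\tau(b). \]
So $\tau$ lies in the span of the constant function $1$ and the functions $e\mapsto\chi(e-c)$ with $c\in\Sigma'$.

We now let $k'$ vary, and use the inner product given by summation over $k'$. The Gram matrix of the spanning functions is $q'I+O(1)$. The representations $V$ and $V_\ell(A_c)$ are geometrically self-dual, so by assumption they have no $\Gamma$-coinvariants. Deligne's estimate \cite[Th.~3.3.1]{Deligne} then shows that the inner product of $\tau$ with each spanning function is $O(\sqrt{q'})$. It follows that
\[ \sum_{b\in k'}\tau(b)^2=O(1). \]

On the other hand, the trace formula for $V\otimes V^\vee$ gives
\[ \sum_{b\in k'}\tau(b)^2=q'\cdot{\rm tr}\bigl(\Fr^{[k':k]}\mid(V\otimes V^\vee)_\Gamma\bigr)+O(\sqrt{q'}). \]
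The space $(V\otimes V^\vee)_\Gamma$ is non-zero and pure of weight zero. The trace therefore has absolute value at least $1/2$ for infinitely many $k'$. This is the required contradiction.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{The proof of Theorem \ref{main}}
If (a) holds, then Lemma \ref{heights} gives $h(A_a)\le\dim A$ for every $a\notin\Sigma$. Theorem \ref{slopes}, applied over $k(a)$, then gives (b).

Assume (b). After a finite extension of $k$, the variety $A$ is isogenous to a product of abelian varieties that are simple over $\kb(t)$. Each of these satisfies (b). So (c) follows from Propositions \ref{nonzero} and \ref{zero}.

Assume (c). All of the isogenies involved are defined over some $k'(t)$. The factors of a Jacobian $J_\varphi$ satisfy (b) by Proposition \ref{berger}(ii). Let $B$ be a factor of one of the other two kinds. For all but finitely many $a$, the variety $B_a$ is isogenous to the twist of a constant abelian variety by a double cover of genus zero. Hence $H(B_a)=0$. This proves (b).

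Finally, assume (c) and let $L$ be admissible. By Lemma \ref{standard}(i) we may replace $L$ by $k'L$. Each simple factor of $A$ then has finite Tate--Shafarevich group over $L$, by Proposition \ref{berger}(i) and Lemma \ref{standard}(ii) and (iii). Hence $\sha(A/L)$ is finite, and the Birch and Swinnerton-Dyer conjecture follows from \cite{KT}. \qed

\subsection{The proof of Corollary \ref{minimal}}
By Lemma \ref{standard}(i) we may enlarge $k$. After a change of coordinate, we may then assume that the given place is a finite rational point $a$. The twist $A$ of $B$ by $t-a$ has good reduction at $a$, by the criterion of N\'eron, Ogg and Shafarevich. As $A_a\cong B$, condition (a) holds.

The varieties $A$ and $B$ are isomorphic over the admissible field $k'(\sqrt{t-a})$. Hence $\sha(B/k'(t))$ is finite, by Theorem \ref{main} and Lemma \ref{standard}(i).

By Theorem \ref{slopes}, every eigenvalue of Frobenius on $H(B)$ equals $1$ over a sufficiently large $k'$. The rank of $B(k'(t))$ is then $\dim H(B)$. This equals $\deg\mathfrak{n}-4\dim B$ by the Grothendieck--Ogg--Shafarevich formula. \qed

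\subsection{The proof of Corollary \ref{elliptic}}
In case (ii) the curve $E_a$ has coefficients $(t-a)^ib_i$, of degree at most $2i$. So $h(E_a)\le1$, and Theorem \ref{main} applies.

For (i) we may assume, by Lemma \ref{standard}(iii), that $E$ is not isotrivial. An elliptic surface over $\PP^1$ with a section and of height $h\geq1$ has geometric genus $h-1$. Let $E_0$ be the twist of $E$ by $t$. The surfaces of $E$ and $E_0$ are separably dominated by the surface of $E$ over $k(\sqrt t)$, which has geometric genus zero. Hence
\[ h(E)=h(E_0)=1. \]

For $v\in\PP^1(\kb)$ let $\delta_v$ be the change in the valuation of the minimal discriminant of $E$ under a quadratic twist ramified at $v$. Twisting a minimal equation shows that $\delta_v\le6$ and $\delta_v\equiv6\pmod{12}$. Twisting back shows that $\delta_v\ge-6$. So $\delta_v=\pm6$, and $\delta_v=6$ at a place of good reduction.

The equality $h(E)=h(E_0)$ gives $\delta_0+\delta_\infty=0$. Replacing $t$ by $1/t$ does not change the fields $k'(t^{1/d})$, so we may assume that $\delta_\infty=-6$. For $a\notin\Sigma$ we then have
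\[ h(E_a)=h(E)+(\delta_a+\delta_\infty)/12=1. \]
Theorem \ref{main} now applies. \qed

\subsection{The proof of Corollary \ref{pencils}}
The surface $z^2=f-a$ is birational to the total space of the curve $f=t$ over $k(a)(\sqrt{t-a})$. As in the proof of Proposition \ref{berger}(ii), the assumption and (S3) give condition (b). The Tate conjecture then follows from Theorem \ref{main} and (S1).

In cases (i) and (ii), the surface is birational to the integral hypersurface $S$ obtained by homogenising $z^2=Q-aR^2$. This has degree four in $\PP(1,1,1,2)$, or degree six in $\PP(1,1,2,3)$. It avoids the singular points of the ambient space, and its dualising sheaf is $\mathcal{O}_S(-1)$.

The canonical class of the normalisation of $S$ is therefore the negative of the sum of an ample divisor and an effective divisor. Hence a smooth model has no non-zero pluricanonical forms. By the classification of surfaces it is birationally ruled over $\kb$, and so its Picard number equals its second Betti number. \qed

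\subsection{The proof of Corollary \ref{quartic}}
By Corollary \ref{pencils}(i), with $R=1$, the variety $A$ satisfies condition (b).

Write $Q_4$ for the leading form of $Q$. Since $Q_4$ is squarefree, the projective quartics $Q=b$ with $b\in\kb$ are smooth along the line at infinity. Exactly nine of them are singular, and each of these has a single node and is therefore irreducible. So $A$ is semistable at every finite place and has good reduction at $0$. The finite part of its conductor has degree nine.

Set $t=u^4$ and replace $(x,y)$ by $(ux,uy)$. The curve then reduces at $u=\infty$ to the smooth quartic $Q_4(x,y)=1$. Thus $A$ is tamely ramified at infinity and is semistable over $F$. Claim (i) now follows from Corollary \ref{refined}.

For (ii) we use a theorem of Ulmer \cite[Th.~4.7]{U07}. It applies when the sum of the degree of the conductor away from $0$ and $\infty$ and of the Swan conductors at $0$ and $\infty$ is odd. It states that for $d=q^n+1$ the $L$-series of $A$ over $k(t^{1/d})$ then vanishes at $s=1$ to order at least $d/2n-O(1)$. In our case the sum is nine. By Theorem \ref{main}, the order of vanishing equals the rank. \qed

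\begin{thebibliography}{99}

\bibitem{ASD} M. Artin and H. P. F. Swinnerton-Dyer, The Shafarevich--Tate conjecture for pencils of elliptic curves on K3 surfaces, Invent. Math. 20 (1973).

\bibitem{Berger} L. Berger, Towers of surfaces dominated by products of curves and elliptic curves of large rank over function fields, J. Number Theory 128 (2008).

\bibitem{BKK} D. Burns, M. Kakde and W. Kim, On a refinement of the Birch and Swinnerton-Dyer Conjecture in positive characteristic, arXiv:1805.03611.

\bibitem{SGA} P. Deligne, Th\'eor\`emes de finitude en cohomologie $\ell$-adique, in SGA $4\frac12$, Lecture Notes in Math. 569 (1977).

\bibitem{Deligne} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).

\bibitem{Edixhoven} B. Edixhoven, N\'eron models and tame ramification, Compositio Math. 81 (1992).

\bibitem{vG} B. van Geemen, Half twists of Hodge structures of CM-type, J. Math. Soc. Japan 53 (2001).

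\bibitem{HYZ} P. Hamacher, Z. Yang and X. Zhao, Finiteness of the Tate--Shafarevich group for some elliptic curves of analytic rank $>1$, preprint.

\bibitem{Kanev} V. Kanev, Spectral curves, simple Lie algebras, and Prym--Tjurin varieties, Proc. Sympos. Pure Math. 49 (1989).

\bibitem{KT} K. Kato and F. Trihan, On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$, Invent. Math. 153 (2003).

\bibitem{Katz} N. M. Katz, Rigid local systems, Ann. of Math. Studies 139 (1996).

\bibitem{KTTT} W. Kim, K.-S. Tan, F. Trihan and K.-W. Tsoi, On a Birch and Swinnerton-Dyer type conjecture for the Hasse--Weil--Artin $L$-functions in characteristic $p>0$, arXiv:2411.12404.

\bibitem{LLSTT} K.-F. Lai, I. Longhi, T. Suzuki, K.-S. Tan and F. Trihan, On the $\mu$-invariants of abelian varieties over function fields of positive characteristic, Algebra Number Theory 15 (2021).

\bibitem{Milne} J. S. Milne, The Tate--\v{S}afarevi\v{c} group of a constant abelian variety, Invent. Math. 6 (1968).

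\bibitem{PU} R. Pries and D. Ulmer, Arithmetic of abelian varieties in Artin--Schreier extensions, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{Qiu} C. Qiu, The Gross--Zagier--Zhang formula over function fields, arXiv:1903.02092.

\bibitem{Schneider} P. Schneider, Zur Vermutung von Birch und Swinnerton-Dyer \"uber globalen Funktionenk\"orpern, Math. Ann. 260 (1982).

\bibitem{Shioda} T. Shioda, An explicit algorithm for computing the Picard number of certain algebraic surfaces, Amer. J. Math. 108 (1986).

\bibitem{Tate} J. Tate, On the conjectures of Birch and Swinnerton-Dyer and a geometric analog, S\'eminaire Bourbaki 306 (1966).

\bibitem{U07} D. Ulmer, $L$-functions with large analytic rank and abelian varieties with large algebraic rank over function fields, Invent. Math. 167 (2007).

\bibitem{UCRM} D. Ulmer, Curves and Jacobians over function fields, in Arithmetic geometry over global function fields, Birkh\"auser (2014).

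\bibitem{Zarhin} Yu. G. Zarhin, Endomorphisms of abelian varieties over fields of finite characteristic, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975); Abelian varieties in characteristic $p$, Mat. Zametki 19 (1976).

\end{thebibliography}

\end{document}
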